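\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb}
\usepackage{hyperref,cleveref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\Oh{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\PWD{\textsc{Pathwidth-$\eta$ Deletion}}
\newcommand\collapse{\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}}
\DeclareMathOperator\pw{pw}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title{No uniform kernel for pathwidth deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\eta$ be a fixed integer. The problem of deleting at most $k$ vertices from a graph so that its pathwidth drops to at most $\eta$ is known to have a kernel of size polynomial in $k$. We prove that the degree of this polynomial must be $\Omega(\log\eta/\log\log\eta)$, unless $\collapse$. Under this standard assumption, this answers in the negative the question of whether the problem has a uniform polynomial kernel. The same construction gives an unconditional lower bound of the same order on the degree of any polynomial bounding the size of the excluded minors.
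\end{abstract}

\maketitle

\section{Introduction}

In 2012, Fomin, Lokshtanov, Misra, and Saurabh~\cite{FLMS12} showed that for every minor-closed class $\mathcal C$ of bounded treewidth, the problem of deleting at most $k$ vertices from a graph to obtain a member of $\mathcal C$ has a \emph{polynomial kernel}. That is, every instance can be reduced in polynomial time to an equivalent instance of size polynomial in $k$. They also bounded the size of the minor-minimal no-instances by a polynomial in $k$, a result later used in the proof of the $\Oh(k\log k)$ Erd\H{o}s--P\'osa bound for planar minors~\cite{CHJR19}. The degrees of both polynomials depend on $\mathcal C$. A family of kernels is \emph{uniform} if their size is at most $f(\mathcal C)\cdot k^c$ for some function $f$ and some absolute constant $c$.

Giannopoulou, Jansen, Lokshtanov, and Saurabh~\cite{GJLS17} found that uniformity depends on the width parameter. Deletion to treedepth at most $\eta$ has a kernel with $\Oh_\eta(k^6)$ vertices, whereas deletion to treewidth at most $\eta$ has no uniform kernel unless $\collapse$. Sharma and W{\l}odarczyk~\cite{SW26} subsequently obtained uniform kernels for treewidth that are allowed to be lossy.

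Pathwidth lies between these two parameters, and its case remained open. In \PWD, we are given a graph $G$ and an integer $k$, and we ask whether $G-S$ has pathwidth at most $\eta$ for some set $S$ of at most $k$ vertices. There is a quadratic kernel for $\eta=1$~\cite{CPPW12}, and Ghazy, Greilhuber, Hartmann, and Sharma~\cite{GGHS26} recently made progress towards a uniform kernel for all $\eta$. We show that this goal cannot be reached, under the same assumption as for treewidth.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for every sufficiently large $\eta$, \PWD{} has no kernel of size $\Oh(k^{c\log\eta/\log\log\eta})$ unless $\collapse$. In particular, it has no uniform kernel unless $\collapse$.
\end{theorem}

\noindent Here the size may be measured in bits or in vertices, as this changes the exponent by a factor of at most two. We do not know whether the exponent must grow polynomially with $\eta$, as it does for treewidth.

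\Cref{thm:main} is the case $d=\Theta(\log\eta/\log\log\eta)$ of the next statement. A \emph{compression} is a polynomial-time reduction to an arbitrary language, and its \emph{size} is the length of its output.

\begin{theorem}\label{thm:precise}
Let $d\geq3$ and $\eta\geq 20(500d)^d$ be integers, and let $\varepsilon>0$. Then \PWD{} has no compression of size $\Oh(k^{d/2-\varepsilon})$ unless $\collapse$.
\end{theorem}

Our construction also has a consequence that needs no complexity assumption. Let $\mathcal C_{\eta,k}$ be the minor-closed class of graphs that have pathwidth at most $\eta$ after deleting at most $k$ vertices.

\begin{theorem}\label{thm:obstruction}
For all integers $d\geq1$ and $\eta\geq20(500d)^d$ there is an integer $\gamma\geq 1$ such that, for every $k\geq\gamma$, some excluded minor for $\mathcal C_{\eta,k}$ has more than $\lfloor k/\gamma\rfloor^d$ vertices.
\end{theorem}

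The method bears some resemblance to the proof by Dujmovi\'c, Joret, Micek, and Morin~\cite{DJMM24} of the tight Erd\H{o}s--P\'osa bound for tree minors. They sweep a path decomposition up to the first bag at which a model is complete. Every connected subgraph lies before this bag, lies after it, or is hit by it, so the bag can be charged to the model with no loss. In our proof, we stop a sweep when prescribed cliques are complete, and we pack enough disjoint paths across each stopping bag to account for nearly all of its vertices, the deleted ones included. The outer layer of our reduction, which selects the edges of a perfect matching one vertex at a time, follows the scheme of~\cite{GJLS17}. The new ingredient is a graph that checks a selected $d$-tuple against an arbitrary list at the cost of a bounded number of deletions.

\section{Proof}

We write $[n]$ for $\{1,\ldots,n\}$. A \emph{path decomposition} of a graph $G$ is a sequence $(B_1,\ldots,B_q)$ of subsets of $V(G)$, its \emph{bags}, such that each vertex occupies a nonempty interval of bags and each edge has both ends in some bag. The \emph{pathwidth} $\pw(G)$ is the least $\eta$ for which there is such a sequence with all bags of size at most $\eta+1$. Recall that every clique is contained in a bag.

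A vertex \emph{ends before} $t$ if all bags containing it have index less than $t$, and it \emph{starts after} $t$ if they all have index greater than $t$. No edge joins a vertex of the first kind to one of the second. Hence, as in~\cite{DJMM24},
\begin{equation}\label{eq:sweep}
\text{a connected subgraph meets $B_t$ unless its vertices all end before $t$ or all start after $t$.}
\tag{$\star$}
\end{equation}
In particular, a path meets $B_t$ if one of its ends has a neighbor that ends before $t$ and the other has a neighbor that starts after $t$.

The only external result we need is due to Dell and Marx; see also~\cite{GJLS17}.

\begin{lemma}[\cite{DM12}]\label{lem:DM}
Let $d\geq3$ and $\varepsilon>0$. The problem of deciding whether a $d$-uniform hypergraph on $n$ vertices has a perfect matching has no compression of size $\Oh(n^{d-\varepsilon})$ unless $\collapse$.
\end{lemma}

From now on, fix $d\geq1$ and $\eta\geq20(500d)^d$. Let $a_{d+1}=b_{d+1}=\kappa_{d+1}=D_{d+1}=0$ and $\lambda_{d+1}=L_{d+1}=1$. For $j=d,\ldots,1$ define, in this order,
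\begin{gather*}
m_j:=D_{j+1}+3\kappa_{j+1}+L_{j+1}+2,\qquad
b_j:=m_j+a_{j+1}+b_{j+1},\\
\kappa_j:=\kappa_{j+1}+2b_j,\qquad
a_j:=3\kappa_j,\qquad
D_j:=D_{j+1}+(3j-2)a_j+2b_j,\\
\lambda_j:=D_j+3\kappa_j+1,\qquad
L_j:=L_{j+1}+2\lambda_j.
\end{gather*}
Each step multiplies the largest of these numbers by at most $459d$, so $L_1\leq(500d)^d$. Let
\[
\kappa:=\kappa_1,\qquad w:=\eta+1,\qquad u:=\lfloor w/5\rfloor,\qquad \delta:=w-u,\qquad U_j:=D_1-D_{j+1}\quad(0\leq j\leq d).
\]
Note that $u\geq4L_1$ and $L_1>2(D_1+\kappa)$. None of these numbers depends on the integer $n$ below.

Let $n\geq1$, and let each word in $[n]^d$ be declared \emph{allowed} or \emph{forbidden}. We build a graph $\Gamma$ out of disjoint cliques called \emph{blobs}. To \emph{join} two sets is to add all edges between them. The graph has three parts.

\smallskip
\noindent\emph{The labels.}
For $j\in[d]$ and $i\in[n]$ there are blobs $R_j^i$ and $Q_j^i$ of size $\lambda_j$, said to have \emph{level} $j$. There is also a single vertex $z$. All these vertices are called \emph{labels}, and they are pairwise adjacent. We say that $R_j^i$ is \emph{active} at $1,\ldots,4j-3$, that $Q_j^i$ is active at $1,\ldots,4j-2$, and that $z$ is active at $1,\ldots,4d$. For $\sigma=\sigma_1\cdots\sigma_d\in[n]^d$, we let $\Gamma_\sigma$ be the graph obtained from $\Gamma$ by deleting all $R_j^i$ and $Q_j^i$ with $i\neq\sigma_j$.

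\smallskip
\noindent\emph{The frame.}
There are blobs $P_1,\ldots,P_{4d+2}$ and $H_0,\ldots,H_{4d+2}$, and we let $P_0=P_{4d+3}=\varnothing$. For each $h\in\{0,\ldots,4d+2\}$, make $P_h\cup H_h\cup P_{h+1}$ a clique and join it to the labels active at $h$. Let $C_h$ be the resulting clique of $\Gamma_\sigma$, labels included. We set
\[
|P_{4j+1}|:=u-U_j-L_{j+1}\quad\text{for } j\in[d],\qquad |P_h|:=2u\quad\text{for all other } h\in[4d+2],
\]
and choose $|H_h|$ so that
\[
|C_h|=w-U_{\lfloor(h+1)/4\rfloor}.
\]
These sizes do not depend on $\sigma$. Every blob of the frame has at least $u-D_1-L_1>D_1+\kappa$ vertices.

\smallskip
\noindent\emph{The wires.}
For the empty word, let $M(\varnothing):=H_{4d+2}$. For each $j\in[d]$ and each word $s\in[n]^{j-1}$, do the following.
\begin{itemize}
\item Add a blob $T(s)$ of size $a_j$ and blobs $Y(s,0),\ldots,Y(s,n)$ of size $b_j$.
\item For each $X\in\{T(s),Y(s,0),Y(s,n)\}$, let $X_j:=X$ and add blobs $X_{j+1},\ldots,X_d$ with $|X_h|=|X_{h-1}|+a_h$. Join consecutive blobs and join $X_d$ to $M(s)$. The sequence $X_j,\ldots,X_d$ is the \emph{tail} of $X$, and $X_h$ has \emph{index} $h$. For all $h>j$ and $i\in[n]$, join $X_h$ to $Q_h^i$.
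\item For each $i\in[n]$, add blobs $Z^-(si)$ and $Z^+(si)$ of size $b_j$, a blob $M(si)$ of size $m_j$, and blobs $F(si)$, $F^-(si)$, $F^+(si)$ of size $\delta$, called \emph{flags}. Join consecutive blobs in the sequence
\[
Y(s,i-1),\quad Z^-(si),\quad M(si),\quad Z^+(si),\quad Y(s,i).
\]
Join $F(si)$ to $M(si)$, join $F^-(si)$ to $Z^-(si)\cup T(s)$, and join $F^+(si)$ to $Z^+(si)\cup T(s)$.
\item For each $i\in[n]$, join $R_j^i$ to $Z^-(si)\cup Z^+(si)$, and join $Q_j^i$ to $T(s)\cup Y(s,i-1)\cup Y(s,i)$.
\item If $j\geq2$, join $Z^-(s)$ to $T(s)\cup Y(s,0)$ and join $Z^+(s)$ to $T(s)\cup Y(s,n)$.
\end{itemize}
Finally, join $z$ to $M(s)$ for every forbidden word $s\in[n]^d$. This completes the definition of $\Gamma$. Each blob added in this part, other than a flag, has at most $D_1$ vertices.

\smallskip
Informally, the frame prescribes how much room is left in each bag. A flag fits inside the frame only next to one of the small blobs $P_{4j+1}$, and the room there is partly taken by paths that have to cross. If $M(s)$ lies on these paths, then it can use their share. The labels of level $j$ force us to delete $Z^-(s)\cup Z^+(s)$ for the prefix $s$ of $\sigma$ of length $j$. This cuts $M(s)$ off from the paths and pushes it outside the frame, which in turn exposes the extensions of $s$ to the labels of the next level. The tails keep the crossing paths moving, so that deleting their vertices instead does not help.

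The \emph{block} of a nonempty word $s$ is the subgraph induced by $Z^\pm(s)$, $M(s)$, $F(s)$, $F^\pm(s)$ and, if $s$ has length less than $d$, by $T(s)$, $Y(s,0),\ldots,Y(s,n)$, their three tails, and the blocks of $s1,\ldots,sn$. Apart from edges to labels, the only edges leaving the block of $si$ are those from $Z^-(si)$ to $Y(s,i-1)$, from $Z^+(si)$ to $Y(s,i)$, and from $F^\pm(si)$ to $T(s)$.

\begin{lemma}\label{lem:block}
Let $j\in[d]$ and $s\in[n]^j$. The block of $s$ contains $b_j$ disjoint paths from $Z^-(s)$ to $Z^+(s)$. It also has a path decomposition with bags of size at most $b_j+\delta$ whose first bag contains $Z^-(s)$ and whose last bag contains $Z^+(s)$.
\end{lemma}

\begin{proof}
We use downward induction on $j$, and omit the argument $s$ where possible. If $j=d$, then $b_j=m_j$. Route the paths through $M$, and take the bags $Z^-\cup F^-$, $Z^-\cup M$, $M\cup F$, $M\cup Z^+$, $Z^+\cup F^+$.

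Let $j<d$. Route $m_j$ paths through $M$ and $a_{j+1}$ paths through $T$. By induction, $b_{j+1}$ more can be routed through $Y(s,0)$, the block of $s1$, $Y(s,1)$, and so on up to $Y(s,n)$. This gives $b_j$ paths.

For the decomposition, let $A:=M\cup T$, so that $|A|+b_{j+1}=b_j$. Begin with $Z^-\cup F^-$, $Z^-\cup A\cup Y(s,0)$, and $A\cup Y(s,0)\cup F$. Keeping $A\cup Y(s,0)$ in the bag, traverse the tails of $T$ and of $Y(s,0)$, two consecutive blobs at a time. Next, for $i=1,\ldots,n$, list $Y(s,i-1)\cup Z^-(si)$, the bags for the block of $si$, and $Z^+(si)\cup Y(s,i)$, adding $A$ to all of them. Keeping $A\cup Y(s,n)$, traverse the tail of $Y(s,n)$. End with $A\cup Y(s,n)\cup Z^+$ and $Z^+\cup F^+$. The size bound holds since $2D_1\leq\delta$.
\end{proof}

Fix $\sigma\in[n]^d$, and let $s_j$ be its prefix of length $j$ for $0\leq j\leq d$. We write $M_j:=M(s_j)$ and, for $j\in[d]$,
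\[
R_j:=R_j^{\sigma_j},\qquad Q_j:=Q_j^{\sigma_j},\qquad T_j:=T(s_{j-1}),\qquad Z_j:=Z^-(s_j)\cup Z^+(s_j).
\]
Let $Q_{d+1}:=\{z\}$ and $Z_{\leq j}:=Z_1\cup\cdots\cup Z_j$. Thus $|Z_{\leq j}|=\kappa-\kappa_{j+1}$.

The \emph{tails of level $j$} are those of $T_j$, $Y(s_{j-1},0)$, and $Y(s_{j-1},n)$. Let $O_j$ be the union of the blobs of index $j$ in the $3j$ tails of level at most $j$, with $O_0:=\varnothing$. Then $|O_j|-|O_{j-1}|=(3j-2)a_j+2b_j$, so $|O_j|=U_j$. Let $N_j$ be obtained from $O_j$ by replacing $Y(s_{j-1},0)$ and $Y(s_{j-1},n)$ with $Y(s_{j-1},\sigma_j-1)$ and $Y(s_{j-1},\sigma_j)$. Every vertex of $Q_j$ is adjacent to all of $N_j$.

By \Cref{lem:block}, there is a family $\cP_j$ of $U_j$ disjoint paths from $N_j$ to $O_j$, of which $2b_j$ run through the blobs $Y(s_{j-1},\cdot)$ and the blocks of $s_{j-1}i$ with $i\neq\sigma_j$, while the others are single vertices. The blobs of a tail increase in size, so we can extend these paths disjointly along the tails up to index $d$. Call the extended family $\cP_j^+$, and let $\cP_0=\cP_0^+=\varnothing$. The last vertex of each path of $\cP_j^+$ is adjacent to all of $M_h$ for some $h<j$. The paths of $\cP_j^+$ avoid the frame, the labels, $Z_{\leq j}$, the block of $s_j$, and all paths of $\cP_{j-1}$.

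\begin{lemma}\label{lem:upper}
If $\sigma$ is allowed, then $\pw(\Gamma_\sigma-Z_{\leq d})\leq\eta$.
\end{lemma}

\begin{proof}
Begin with the bags $C_0,C_1,C_2$. Then, for $j=1,\ldots,d$, append the following.
\begin{enumerate}
\item One bag made of $P_{4j-1}$, the labels active at $4j-2$, and $O_{j-1}\cup N_j$. Its size is at most $2u+L_1+2D_1\leq w$.
\item The bags $C_{4j-1}\cup N_j$ and $C_{4j}\cup N_j$, of size $w$.
\item A sequence of bags that all contain the set $W$ made of $P_{4j+1}$ and the $L_{j+1}$ labels active at $4j$, so $|W|=u-U_j$. The first two are $W\cup N_j\cup F^-(s_j)$ and $W\cup N_j\cup F^+(s_j)$. Next, keeping the rest of $N_j$, move from $Y(s_{j-1},\sigma_j)$ to $Y(s_{j-1},n)$ through the blocks between them, as in the proof of \Cref{lem:block}. Then move in the same way, but in reverse, from $Y(s_{j-1},\sigma_j-1)$ to $Y(s_{j-1},0)$. We have now replaced $N_j$ with $O_j$, using bags of size at most $|W|+U_j+\delta=w$.
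\item The bags $C_{4j+1}\cup O_j$ and $C_{4j+2}\cup O_j$, of size $w$.
\end{enumerate}
End with the bags $O_d\cup M_j\cup F(s_j)$ for $j\in[d]$, which have size at most $2D_1+\delta\leq w$.

Each vertex occupies an interval of bags. In $\Gamma_\sigma$, the only labels with a neighbor in a block traversed in round $j$ are $z$ and labels of level greater than $j$, and these all belong to $W$. The other neighbors of such a block outside it are in $T_j$ and in the blobs $Y(s_{j-1},\cdot)$ next to it, so all edges incident with these blocks are covered. The bag in (1) covers the edges from $Q_j$ to $N_j$, and those between indices $j-1$ and $j$ in the tails of level less than $j$. The edges from $O_d$ to $M_0,\ldots,M_{d-1}$ are covered by $C_{4d+2}\cup O_d$ and the final bags. The remaining edges lie inside one of the listed bags by construction, or have an end in $Z_{\leq d}$. Here we use that $z$ has no neighbor in $M_d$, because $\sigma$ is allowed.
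\end{proof}

The converse is the heart of the proof.

\begin{lemma}\label{lem:lower}
If $S\subseteq V(\Gamma_\sigma)$ satisfies $|S|\leq\kappa$ and $\pw(\Gamma_\sigma-S)\leq\eta$, then $|S|=\kappa$ and $\sigma$ is allowed.
\end{lemma}

\begin{proof}
Add $S$ to every bag of an optimal path decomposition of $\Gamma_\sigma-S$. This gives a path decomposition $(B_1,\ldots,B_q)$ of $\Gamma_\sigma$ such that
\[
S\subseteq B_t\quad\text{and}\quad |B_t|\leq w+|S|\leq w+\kappa\qquad\text{for all } t\in[q].
\]
No bag contains both a flag and a blob $P_h$ of size $2u$, since $\delta+2u=w+u>w+\kappa$.

Let $t_h$ be the first index with $C_h\subseteq B_{t_h}$. Every bag from $t_{h-1}$ to $t_h$, both included, contains $P_h$. On the other hand, $B_{t_g}$ contains no frame blob outside $C_g$, since $|C_g|\geq w-D_1$. Thus $t_g$ is not in the closed interval between $t_{h-1}$ and $t_h$ when $g\notin\{h-1,h\}$. It follows that $t_0,\ldots,t_{4d+2}$ is strictly monotone. The rest of the proof uses only that $C_h\subseteq B_{t_h}$, so after reversing the decomposition if necessary, we may assume that this sequence is increasing. Let
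\[
\alpha_j:=t_{4j-2},\qquad \beta_j:=t_{4j},\qquad \omega:=t_{4d+1}.
\]
The frame blob $M_0$ is contained in $B_{t_{4d+2}}$ but not in $B_\omega$, so one of its vertices starts after $\omega$. Say that level $j\in[d]$ is \emph{settled} if
\begin{enumerate}
\item[(i)] some vertex of $R_j$ ends before $\alpha_j$,
\item[(ii)] some vertex of $Q_j$ ends before $\beta_j$, and
\item[(iii)] some vertex of $M_j$ starts after $\omega$.
\end{enumerate}
Let $j\in[d]$, and suppose that all levels below $j$ are settled. We will show that $|S|\geq\kappa-\kappa_{j+1}$, and that level $j$ is settled provided that $j<d$ or $\sigma$ is forbidden. By \eqref{eq:sweep}, for $1\leq h<j$,
\begin{equation}\label{eq:cross}
Z_h\subseteq B_t\ \text{ if }\alpha_h\leq t\leq\omega,\qquad\text{and}\qquad B_t\text{ meets each path of }\cP_h^+\ \text{ if }\beta_h\leq t\leq\omega.
\tag{$\star\star$}
\end{equation}

\smallskip
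\noindent\emph{Step 1: the bag at $\alpha_j$.}
The clique $C_{4j-2}$, one vertex from each path of $\cP_{j-1}^+$, and $Z_{\leq j-1}$ account for $w+\kappa-\kappa_j$ vertices of $B_{\alpha_j}$. This leaves room for at most $\kappa_j$ others, which has three consequences.

First, $R_j\not\subseteq B_{\alpha_j}$ because $\lambda_j>\kappa_j$. As $R_j\subseteq B_{t_1}$, we obtain (i).

Second, some vertex of $T_j$ starts after $\alpha_j$. Indeed, there are $a_j>\kappa_j$ disjoint paths from $T_j$ along its tail, each ending in a vertex adjacent to all of $M_{j-1}$. They avoid the vertices counted above, and by \eqref{eq:sweep} they would otherwise all meet $B_{\alpha_j}$.

Third, in each tail of level less than $j$, the blob $X_j$ of index $j$ has a vertex that starts after $\alpha_j$. If not, replace the $|X_{j-1}|$ paths of $\cP_{j-1}^+$ that use this tail with $|X_j|$ disjoint paths along the tail from $X_j$ to $X_d$. They all meet $B_{\alpha_j}$, and our count increases by $a_j>\kappa_j$, which is impossible. Thus every vertex of $O_{j-1}$ has a neighbor that starts after $\alpha_j$. By \eqref{eq:sweep}, the bag $B_{\alpha_j}$ meets each path of $\cP_{j-1}$, and not merely its extension.

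\smallskip
\noindent\emph{Step 2: the bag at $\beta_j$.}
The clique $C_{4j}$, the paths of $\cP_{j-1}^+$, and $Z_{\leq j-1}$ account for $w-U_j+U_{j-1}+\kappa-\kappa_j$ vertices of $B_{\beta_j}$. This leaves room for at most $D_j+\kappa_j<\lambda_j$ others. Hence $Q_j\not\subseteq B_{\beta_j}$, and (ii) follows since $Q_j\subseteq B_{t_1}$. Consequently, the second statement of \eqref{eq:cross} also holds for $h=j$.

\smallskip
\noindent\emph{Step 3: the set $Z_j$.}
The clique $T_j\cup F^-(s_j)$ is contained in some bag, and by Step~1 this bag comes after $\alpha_j$. Each bag from $\alpha_j$ to $\beta_j$ contains $P_{4j-1}$ or $P_{4j}$, and therefore contains no flag. So some vertex of $F^-(s_j)$ starts after $\beta_j$, and the same holds for $F^+(s_j)$. Together with (i), this shows that $Z_j\subseteq B_{\alpha_j}\cap B_{\beta_j}$.

\smallskip
\noindent\emph{Step 4: most of $Z_{\leq j}$ is deleted.}
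Let $\Lambda$ consist of $C_{4j-2}$ and the vertices on paths of $\cP_{j-1}$. Let $\Lambda'$ consist of $C_{4j}$ and the vertices on paths of $\cP_j^+$. We have seen that $B_{\alpha_j}$ contains at least $w$ vertices of $\Lambda$, all of $Z_{\leq j}$, and all of $S$. As $|B_{\alpha_j}|\leq w+|S|$, we get
\begin{equation}\label{eq:budget}
|S-(\Lambda\cup Z_{\leq j})|\;\leq\;|S|-(\kappa-\kappa_{j+1})\;\leq\;\kappa_{j+1}.
\tag{$\star\star\star$}
\end{equation}
In particular, $|S|\geq\kappa-\kappa_{j+1}$. The bag $B_{\beta_j}$ gives the same inequality with $\Lambda'$ in place of $\Lambda$. Now $\Lambda\cap\Lambda'$ consists only of the $L_{j+1}$ labels active at $4j$. Therefore $|S-Z_{\leq j}|\leq2\kappa_{j+1}+L_{j+1}$, and so $|S\cap Z_{\leq j}|\geq\kappa-3\kappa_{j+1}-L_{j+1}$. By the choice of $m_j$, the set $J:=M_j\cup(S\cap Z_{\leq j})$ satisfies
\[
|J|\geq\kappa+D_{j+1}+2.
\]
Every bag that contains $M_j$ contains $J$.

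\smallskip
\noindent\emph{Step 5: $M_j$ is pushed outside the frame.}
Let $\theta$ be the first index with $M_j\cup F(s_j)\subseteq B_\theta$, and suppose that $t_0\leq\theta\leq\omega$. Since $B_\theta$ contains a flag, we must have $t_{4h}\leq\theta\leq t_{4h+1}$ for some $h\in[d]$. Then $B_\theta$ contains $P_{4h+1}$ and all labels active at $4h$ except possibly $z$, for a total of at least $u-U_h-1$ vertices. It also meets each path of $\cP^+_{\min(h,j)}$, and there are at least $U_h-D_{j+1}$ such paths. These paths avoid $J$ and $F(s_j)$. Hence
\[
|B_\theta|\geq(u-U_h-1)+(U_h-D_{j+1})+|J|+\delta\geq w+\kappa+1,
\]
a contradiction. So $\theta<t_0$ or $\theta>\omega$.

The bag $B_{t_0}$ does not contain $M_j$, as $|C_0|+|J|>w+\kappa$. Neither does $B_\omega$, since $C_{4d+1}$ and the paths of $\cP_j^+$ already account for $w-D_{j+1}$ of its vertices. We conclude that either (iii) holds, or some vertex $v$ of $M_j$ ends before $t_0$.

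\smallskip
\noindent\emph{Step 6: $M_j$ is on the right side.}
Assume that $j<d$ or that $\sigma$ is forbidden, and suppose that such a vertex $v$ exists. The clique $C_0$ has size $w$ and avoids $\Lambda\cup Z_{\leq j}$. Using $|B_{t_0}|\leq w+|S|$ and \eqref{eq:budget}, we get
\[
|B_{t_0}-(C_0\cup S)|\leq|S\cap C_0|\leq\kappa_{j+1}.
\]
Each vertex of $Z_j$ is adjacent to $v$ and lies in $B_{\alpha_j}$, so $Z_j\subseteq B_{t_0}$.

We claim that $Q_{j+1}\subseteq B_{t_0}$ as well. Since $Q_{j+1}\subseteq B_{t_1}$, it suffices to find a vertex that ends before $t_0$ and is adjacent to all of $Q_{j+1}$. If $j=d$, then $\sigma$ is forbidden and $v$ is such a vertex. If $j<d$, take $a_{j+1}=3\kappa_{j+1}>0$ disjoint paths from $T_{j+1}$ along its tail to neighbors of $v$. They avoid $C_0\cup\Lambda\cup Z_{\leq j}$. At most $\kappa_{j+1}$ of them meet $S$, by \eqref{eq:budget}, and at most $\kappa_{j+1}$ others meet $B_{t_0}$. So one of them avoids $B_{t_0}$. All its vertices end before $t_0$ by \eqref{eq:sweep}, and its vertex in $T_{j+1}$ is as required.

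It follows that each of $Z_j$ and $Q_{j+1}$ has at most $\kappa_{j+1}$ vertices outside $S$. Now count $C_{4d+1}$, the paths of $\cP_j^+$, and the sets $Z_{\leq j-1}$, $S\cap Z_j$, and $S\cap Q_{j+1}$ in $B_\omega$:
\[
|B_\omega|\geq(w-D_{j+1})+(\kappa-\kappa_j)+(2b_j-\kappa_{j+1})+(\lambda_{j+1}-\kappa_{j+1})=w+\kappa+1.
\]
This contradiction proves (iii), so level $j$ is settled.

\smallskip
By induction, levels $1,\ldots,d-1$ are settled, and Step~4 for $j=d$ gives $|S|\geq\kappa$. Suppose that $\sigma$ is forbidden. Then level $d$ is settled too, so \eqref{eq:cross} holds for all $h\in[d]$. Moreover, $z\in B_\omega$, because $z$ lies in $B_{t_1}$ and has a neighbor in $M_d$ that starts after $\omega$. Counting $C_{4d+1}$, the paths of $\cP_d^+$, the set $Z_{\leq d}$, and $z$, we find that $|B_\omega|\geq w+\kappa+1$. This is a contradiction, so $\sigma$ is allowed.
\end{proof}

It remains to make the deletion set choose $\sigma$. A \emph{switch} consists of a vertex, its \emph{center}, and two disjoint cliques of size $w$, each attached to the center by one edge. A switch has pathwidth $\eta$. However, if the centers of two disjoint switches are connected by a path avoiding their four cliques, then the pathwidth exceeds $\eta$. This is the standard three-branch argument. Take three of the cliques, including both from one switch, and a bag containing each. The two outer cliques lie in a connected subgraph that avoids the middle one, and this subgraph meets the middle bag by \eqref{eq:sweep}.

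Let $\mu:=w+\kappa+1$. Form $\widehat\Gamma$ from $\Gamma$ by adding $\mu$ disjoint switches of \emph{type} $(j,i)$ for all $j\in[d]$ and $i\in[n]$. Whenever $i\neq i'$, join the centers of type $(j,i)$ to the centers of type $(j,i')$ and to $R_j^{i'}\cup Q_j^{i'}$. Let
\[
k_0:=(n-1)(d\mu+L_1-1)+\kappa.
\]
For an allowed word $\sigma$, let $S_\sigma$ consist of $Z_{\leq d}$ together with, for all $j\in[d]$ and $i\neq\sigma_j$, the centers of type $(j,i)$ and the labels in $R_j^i\cup Q_j^i$. Then $|S_\sigma|=k_0$. The graph $\widehat\Gamma-S_\sigma$ is the disjoint union of $\Gamma_\sigma-Z_{\leq d}$, switches, and cliques of size $w$, so it has pathwidth at most $\eta$ by \Cref{lem:upper}.

\begin{lemma}\label{lem:select}
If $\pw(\widehat\Gamma-S)\leq\eta$, then $|S|\geq k_0$. If moreover $|S|=k_0$, then there is an allowed word $\sigma$ such that, for every $j\in[d]$, some switch of type $(j,\sigma_j)$ is disjoint from $S$.
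\end{lemma}

\begin{proof}
Call a switch \emph{intact} if it is disjoint from $S$. For each $j$, the intact switches with a type of the form $(j,i)$ all have the same $i$. So $S$ has at least $(n-1)\mu$ vertices in switches with such a type. The labels form a clique, so at most $w$ of them are outside $S$. If for some $j$ at most one of these switches is intact, then
\[
|S|\geq d(n-1)\mu+(\mu-1)+n(L_1-1)-w=k_0+L_1-1>k_0.
\]
We may thus assume that for each $j$ there are two intact switches of some type $(j,\sigma_j)$. For $i\neq\sigma_j$, every vertex of $R_j^i\cup Q_j^i$ is a common neighbor of their centers, and hence belongs to $S$. So $S$ has at least $k_0-\kappa$ vertices outside $\Gamma_\sigma$. Now apply \Cref{lem:lower} to $S\cap V(\Gamma_\sigma)$.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of \Cref{thm:precise}]
Let $\mathcal H$ be a $d$-uniform hypergraph on $[n]$. We may assume that $d$ divides $n$. Declare a word allowed if its letters are the $d$ vertices of an edge of $\mathcal H$. Take $n/d$ disjoint copies of $\widehat\Gamma$, and call a pair made of a copy and an index $j\in[d]$ a \emph{slot}. A switch of type $(j,i)$ belongs to the corresponding slot and has \emph{value} $i$. Add an edge between any two centers that have the same value and belong to different slots. Let $G$ be the resulting graph, and let $k:=(n/d)k_0$. As $d$ and $\eta$ are fixed, $G$ can be built in polynomial time and $k=\Oh(n^2)$.

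Suppose that $\mathcal H$ has a perfect matching. Assign its edges to the copies, write each edge as a word $\sigma$, and delete $S_\sigma$ from its copy. The slots receive distinct values, so each of the added edges loses an end. We have deleted $k$ vertices, and what remains has pathwidth at most $\eta$.

Conversely, suppose that $|S|\leq k$ and $\pw(G-S)\leq\eta$. By \Cref{lem:select}, $S$ has exactly $k_0$ vertices in each copy, and each copy yields an allowed word whose letters are values of switches disjoint from $S$. Two such switches cannot have adjacent centers, so the $n$ letters are distinct. The corresponding edges of $\mathcal H$ form a perfect matching.

A compression of size $\Oh(k^{d/2-\varepsilon})$ for \PWD{} would therefore give one of size $\Oh(n^{d-2\varepsilon})$ for the matching problem. The theorem follows from \Cref{lem:DM}.
\end{proof}

\begin{proof}[Proof of \Cref{thm:obstruction}]
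Let $\gamma:=d\mu+L_1+\kappa$ and $n:=\lfloor k/\gamma\rfloor$, so that $k_0\leq k$. Declare every word forbidden, and let $G$ be the disjoint union of $\widehat\Gamma$ and $k-k_0$ complete graphs on $w+1$ vertices. By \Cref{lem:select}, $G\notin\mathcal C_{\eta,k}$. So $G$ has a minor $H$ that is an excluded minor for $\mathcal C_{\eta,k}$. Let $G'$ be a minimal subgraph of $G$ that has $H$ as a minor.

Removing all edges between $z$ and $M(\sigma)$ from $G$ amounts to declaring $\sigma$ allowed, so the resulting graph belongs to $\mathcal C_{\eta,k}$. Hence $G'$ contains one of these edges for every $\sigma\in[n]^d$, and $z$ has degree at least $n^d$ in $G'$.

By minimality, $G'$ consists of disjoint trees, one for each vertex of $H$, and one connecting edge for each edge of $H$. Moreover, in each tree with at least two vertices, every leaf is incident with a connecting edge. Let $x$ be the vertex of $H$ whose tree contains $z$. Each edge at $z$ is either a connecting edge or leads into a branch of this tree that is incident with a connecting edge. These connecting edges are distinct, so $x$ has degree at least $n^d$ in $H$. Thus $H$ has more than $n^d$ vertices.
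\end{proof}

\end{document}
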